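\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ida}{\mathfrak{a}}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Involutory automorphisms with right Engel fixed points]{Locally nilpotent groups with an involutory automorphism whose fixed points\\ are right Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an involutory automorphism of a locally nilpotent group $G$, for instance of a finite $2$-group, and suppose that $[g,{}_nx]=1$ for all $g\in C_G(\varphi)$ and $x\in G$. We prove that $G^e$ is nilpotent of class at most $c$, where $e$ and $c$ depend only on $n$. No coprimality is assumed, and nothing is assumed about the order or the rank of $C_G(\varphi)$.
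\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Thompson \cite{tho} and Higman \cite{hig}, a finite group with a fixed-point-free automorphism of prime order $q$ is nilpotent, and its class is bounded in terms of $q$. These theorems have been extended in two directions. In the first, the number of fixed points is bounded, and the automorphism need not be coprime to the group. The case of a $p$-automorphism of a finite $p$-group then needs methods of its own; see Alperin \cite{alp} and Khukhro \cite{khu85}, and Hartley and Meixner \cite{ha-me} for involutions.

In the second direction there may be many fixed points, but they satisfy an Engel condition. Put $[y,{}_0x]=y$ and $[y,{}_{i+1}x]=[[y,{}_ix],x]$. An element $g\in G$ is \emph{right $n$-Engel} if $[g,{}_nx]=1$ for all $x\in G$, and \emph{right Engel} if this holds with $n$ allowed to depend on $x$. Building on the work of Wilson and Zelmanov \cite{wi-ze}, Acciarri, Khukhro and Shumyatsky \cite{aks} proved that a profinite group is locally nilpotent if it has a coprime automorphism of prime order with right Engel fixed points. Machado and Shumyatsky \cite{ma-sh} obtained a version for composite orders, and Khukhro and Shumyatsky \cite{kh-sh} one for Engel sinks. All three papers depend on coprimality, which makes the hypothesis pass to quotients and to the associated Lie ring.

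Here coprimality is removed for automorphisms of order two. We write $G^e$ for the subgroup generated by the $e$-th powers of elements of $G$.

\begin{theorem}\label{t-main}
Let $\f$ be an automorphism of a locally nilpotent group $G$ such that $\f^2=1$ and every element of $C_G(\f)$ is right $n$-Engel in $G$. There are integers $k$ and $t$, depending only on $n$, such that $G^{2^k}$ is a $t$-Engel group. Consequently, $G^e$ is nilpotent of class at most $c$ for some positive integers $e$ and $c$ depending only on $n$.
\end{theorem}

\begin{corollary}\label{c-main}
Let $G$, $\f$, $n$, $k$ be as in Theorem~\ref{t-main}.
\begin{itemize}
\item[\rm (a)] If $G$ has $d$ generators, then it has a characteristic nilpotent subgroup whose class is bounded in terms of $n$ and whose index is bounded in terms of $d$ and $n$.
\item[\rm (b)] If $C_G(\f)$ lies in the $n$-th term of the upper central series of $G$, then $G^{2^k}$ is nilpotent of class at most $2n+1$.
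\end{itemize}
\end{corollary}

The essential case is that of finite $2$-groups. The examples in Section~\ref{s-prel} show that one must pass to a subgroup of powers, that ``right'' cannot be replaced by ``left'', and that the theorem fails both for finite soluble groups and for pro-$2$ groups. This is only a partial answer to the problem of removing coprimality from \cite{aks}. The proof uses the order two at every stage, and the corresponding question for an automorphism of order $p$ of a finite $p$-group, $p$ odd, is left open.

Since the hypothesis is lost in quotients, we work with subgroups and construct fixed points explicitly. The aim is to show that a bounded power of each $x\in G$ lies in $C_G(\f)[G,\f]$. In Section~\ref{s-two} we reduce to the case where $[\langle x\rangle,\f]$ has class at most two. In Section~\ref{s-power} the skew-symmetry of commutation in this subgroup is used to produce fixed points from Laurent polynomials in $x$ that are invariant under $x\mapsto x^{-1}$. Zelmanov's work enters through theorems of Burns and Medvedev \cite{bu-me} and of Crosby and Traustason \cite{cr-tr}.

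\section{Preliminaries}\label{s-prel}

\subsection*{\bf Engel elements}
The terms of the lower and upper central series of $G$ are denoted by $\g_i(G)$ and $Z_i(G)$. Recall that $[\g_i(G),Z_j(G)]\leq Z_{j-i}(G)$, where $Z_l(G)=1$ for $l\leq 0$. An element $g$ is \emph{left $n$-Engel} if $[x,{}_ng]=1$ for all $x$. By a result of Heineken (see \cite[12.3.1]{rob}), the inverse of a right $n$-Engel element is left $(n+1)$-Engel.

If $A$ is an abelian normal subgroup of $G$, written additively, then $[a,{}_ng]=a(g-1)^n$. Hence the right $n$-Engel elements of $G$ lying in $A$ form a normal subgroup of $G$. We use the following special cases of two known theorems.

\begin{theorem}[Crosby and Traustason \cite{cr-tr}]\label{t-ct}
Let $R$ be an abelian normal subgroup of a $d$-generator nilpotent group $S$. If all elements of $R$ are right $n$-Engel in $S$, then $R\leq Z_\mu(S)$ for some $\mu=\mu(d,n)$.
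\end{theorem}

\begin{theorem}[Burns and Medvedev \cite{bu-me}]\label{t-bm}
If $K$ is a locally nilpotent $t$-Engel group, then $K^e$ is nilpotent of class at most $c$ for some positive integers $e$ and $c$ depending only on $t$.
\end{theorem}

\subsection*{\bf Involutory automorphisms}
Let $\f^2=1$. We calculate in the semidirect product of $G$ and a group $\langle\f\rangle$ of order two. Every commutator $[y,\f]=y^{-1}y^\f$ is inverted by $\f$. If $w$ commutes with $w^\f$, then $ww^\f$ is a fixed point. The next lemma iterates this construction.

\begin{lemma}\label{l-iter}
Let $S$ be a $\f$-invariant subgroup of $G$, let $K$ be a $\f$-invariant normal subgroup of $S$, and let $y\in S$ satisfy $[y,\f]\in K$. Put $y_0=y$ and $y_{r+1}=y_ry_r^\f$. Then $y_r\in y^{2^r}K$ and $[y_r,\f]\in[K,{}_rS]$.
\end{lemma}

\begin{proof}
The first assertion holds because $y$ is fixed modulo $K$. The second follows by induction from the identity $[yy^\f,\f]=[y^\f,y]=[[y,\f],y]$.
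\end{proof}

\subsection*{\bf Examples}

\begin{example}
Let $D=\langle a,u\mid a^{2^r}=u^2=1,\ a^u=a^{-1}\rangle$ with $r\geq2$, and let $G=D\times\langle z\rangle$ with $z$ of order two. Define $\f$ by $a\mapsto a^{-1}$, $u\mapsto uz$, $z\mapsto z$. Then $C_G(\f)=Z(G)$. For $r>n$ we have $[u,{}_nau]=a^{\pm2^n}\neq1$, so $G$ is not $n$-Engel. Moreover, the image of $u$ in $G/\langle z\rangle$ is a fixed point that is not right $n$-Engel.
\end{example}

\begin{example}
Let $F$ be the free group on a finite set $B\cup B^\f$ whose two halves are interchanged by $\f$. Then $F\langle\f\rangle$ is the free product of $\langle B\rangle$ and $\langle\f\rangle$, and $C_F(\f)=1$. Let $R$ be a $\f$-invariant normal subgroup of $F$ of $2$-power index. By the Kurosh theorem, $R\langle\f\rangle$ is a free product of a free group and groups of order two, so non-conjugate involutions in it are distinct modulo $R'R^2$. If $f\in F$ is fixed modulo $R'R^2$, then $\f^f\in\f R'R^2$. Hence $\f^f$ is conjugate to $\f$ under $R$, and so $f\in R$.

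Thus all fixed points in the finite $2$-group $F/R'R^2$ lie in an abelian normal subgroup and are left $2$-Engel, although $F/R$ may map onto any prescribed finite $2$-group. Letting $R$ vary, we also see that $\f$ is fixed-point-free on the pro-$2$ completion of $F$.
\end{example}

\begin{example}
Let $q$ be a power of $2$. Let $U$ be the group of pairs $(a,b)\in\F_{q^2}\times\F_{q^2}$ with $b+b^q=a^{q+1}$, where $(a,b)(a',b')=(a+a',b+b'+a^qa')$. The group $T=\{\lambda\mid\lambda^{q+1}=1\}$ acts on $U$ by $(a,b)\mapsto(\lambda a,b)$. Raising all entries to the $q$-th power is an involutory automorphism of $G=U\rtimes T$. Its fixed points are the central elements $(0,b)$. However, $G^e$ is not nilpotent unless $q+1$ divides $e$.
\end{example}

\section{Reduction to nilpotency class two}\label{s-two}

Until the final proofs, $G$ is a finitely generated nilpotent group satisfying the hypotheses of Theorem~\ref{t-main}. We put
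$$
C=C_G(\f),\qquad N=[G,\f].
$$
The word ``bounded'' means ``bounded in terms of $n$''. The main step is the following.

\begin{proposition}\label{p-power}
There is a bounded integer $k$ such that $x^{2^k}\in CN$ for every $x\in G$.
\end{proposition}

We start with a standard argument on maximal abelian normal subgroups.

\begin{lemma}\label{l-class}
If $S$ is a $d$-generator subgroup of $G$, then the class of $S\cap N$ is bounded in terms of $d$ and $n$. If $C\leq Z_n(G)$, then $N$ has class at most $2n+1$.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian $\f$-invariant normal subgroups of $G$ contained in $N$. Then $C_N(A)=A$. Indeed, otherwise $C_N(A)/A$ meets $Z(G/A)$ in a nontrivial $\f$-invariant abelian group. This group has a nontrivial element $aA$ that is fixed or inverted by $\f$, and $\langle a\rangle A$ contradicts the maximality of $A$.

Let $R$ be the subgroup of right $n$-Engel elements of $G$ in $A$. Since $aa^\f\in R$ for all $a\in A$, every conjugate of $\f$ inverts $A/R$. Hence $[A,N]\leq R$. For $r\in R$, Theorem~\ref{t-ct} applied to $\langle r,S\rangle$ and its intersection with $R$ gives $[r,{}_\mu S]=1$, where $\mu=\mu(d+1,n)$. Thus $D=S\cap N$ stabilizes a series of length $\mu+1$ in $A$. It follows that $\g_{\mu+1}(D)\leq C_N(A)=A$, and then $\g_{2\mu+2}(D)=1$.

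If $C\leq Z_n(G)$, the same argument applies with $R=A\cap Z_n(G)$, $D=N$ and $\mu=n$.
\end{proof}

For $x\in G$ put
$$
\f_i=\f^{x^i},\qquad b_i=[x^i,\f]=\f_i\f,\qquad H_x=\langle b_i\mid i\in\Z\rangle=[\langle x\rangle,\f].
$$
The subgroup $H_x$ is normal in $\langle x,\f\rangle$ and lies in $N$. The subgroup $S_x=\langle x,x^\f\rangle=H_x\langle x\rangle$ is $\f$-invariant. Let $Z_x$ be the normal closure of $C\cap H_x$ in $S_x$. This subgroup is also normal in $\langle x,\f\rangle$.

\begin{lemma}\label{l-hyper}
There is a bounded integer $m\geq1$ such that $[Z_x,{}_mS_x]=1$ for every $x\in G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-class} the class of $Z_x$ is bounded. The abelian group $Z_x/Z_x'$ is generated by right $n$-Engel elements of $S_x/Z_x'$, and therefore consists of such elements. By Theorem~\ref{t-ct}, $S_x$ stabilizes a series of bounded length in $Z_x/Z_x'$. The same then holds for each lower central factor of $Z_x$, since these factors are quotients of tensor powers of $Z_x/Z_x'$.
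\end{proof}

We keep the notation $m$ for this number. If $x'\in x^{2^r}H_x$, then $S_{x'}\leq S_x$, $H_{x'}\leq H_x$ and $Z_{x'}\leq Z_x$. Moreover, $(x')^{2^k}\in CN$ implies $x^{2^{r+k}}\in CN$. So in proving Proposition~\ref{p-power} we may replace $x$ by $x'$ whenever $r$ is bounded.

\begin{lemma}\label{l-reduce}
It suffices to prove Proposition~\ref{p-power} for elements $x$ such that
\begin{equation}\label{e-hyp}
[Z_x,H_x]=1\qquad\text{and}\qquad x\text{ centralizes }\{z\in Z_x\mid z^2=1\}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{l-iter} gives $x'\in x^{2^m}H_x$ with $[x',\f]\in\g_m(S_x)$. Then $H_{x'}\leq\g_m(S_x)$, so $H_{x'}$ centralizes $Z_x\leq Z_m(S_x)$. Thus $x'$ satisfies the first condition. On the elementary abelian $2$-group $\{z\in Z_{x'}\mid z^2=1\}$ we have $(x'-1)^m=0$, so $(x')^{2^m}$ acts trivially on it. Hence $(x')^{2^m}$ satisfies both conditions.
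\end{proof}

From now on $x$ is fixed and satisfies \eqref{e-hyp}. We write $H$, $S$, $Z$ for $H_x$, $S_x$, $Z_x$, and put $\Omega=\{z\in Z\mid z^2=1\}$.

\begin{lemma}\label{l-two}
The group $H/Z$ is abelian.
\end{lemma}

\begin{proof}
Write $\g_i=\g_i(H)$ and let $h\geq1$ be the class of $H$; there is nothing to prove if $H=1$. Since $\f$ inverts the generators $b_i$, it acts on $\g_i/\g_{i+1}$ as $(-1)^i$. Hence $[w,w^\f]\in\g_{2i+1}$ for $w\in\g_i$.

Suppose that $2i\geq h$. Then $ww^\f\in C\cap H\leq Z$ for all $w\in\g_i$. So $\f$, and with it every $\f_j$, inverts all elements of $\g_iZ/Z$. Therefore $H$ centralizes this section, which gives $\g_{i+1}\leq Z$ and $\g_{i+2}=1$.

The choice $i=\lceil h/2\rceil$ shows that $h\leq3$. The choice $i=2$ then shows that $\g_3\leq Z$ and that $\f$ both inverts and centralizes $\g_2Z/Z$. Thus $\g_2^2\leq Z$. It follows that $\g_3$ has exponent at most two, so it is centralized by $x$ and by $\f$.

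The map $\delta(u)=[u,\f]$ is a homomorphism from the abelian group $\g_2$ to $\g_3$, and its kernel lies in $Z$. For $u\in\g_2$ we have
$$
\delta(u^{x^{-i}})=[u,\f_i]^{x^{-i}}=[u,b_i\f]=\delta(u)[u,b_i].
$$
Now let $u=[b_i,b_j]$. Then $u^\f=[b_i^{-1},b_j^{-1}]=u^{(b_ib_j)^{-1}}$, so $\delta(u)=[u,b_i][u,b_j]$. Consequently
$$
\delta\bigl(u\,u^{x^{-i}}u^{x^{-j}}\bigr)=\delta(u)^3[u,b_i][u,b_j]=1 .
$$
Thus the operator $1+x^{-i}+x^{-j}$ annihilates the image of $u$ in $\g_2Z/Z$. But $\g_2Z/Z$ is an elementary abelian $2$-group on which $x$ is unipotent, so this operator is invertible. Hence $[b_i,b_j]\in Z$ for all $i,j$.
\end{proof}

\section{A uniform bound for the power}\label{s-power}

We write the abelian groups $A=H/Z$ and $Z$ additively, as modules over $\Lambda=\Z[x^{\pm1}]$. The automorphism $\f$ inverts $A$. Let $b$ be the image of $b_1$ in $A$. The equation $b_{i+1}=b_1^{x^i}b_i$ shows that $A=b\Lambda$. It also shows that the image of $b_r$ is $b(1+x+\dots+x^{r-1})$ for $r\geq1$, and that the image of $b_{-1}$ is $-bx^{-1}$. Call $F\in\Lambda$ \emph{symmetric} if $F(x^{-1})=F(x)$, and put
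$$
X=x-1,\qquad Y=2-x-x^{-1}=-x^{-1}X^2 .
$$

Let $j\geq0$ be the least integer for which the coset $x^{2^j}H$ contains a fixed point of $\f$. It exists by Lemma~\ref{l-iter}, because $S$ is nilpotent. Our task is to bound $j$.

\begin{lemma}\label{l-j}
\begin{itemize}
\item[\rm (a)] We have $A(x^{2^j}-1)X^n=0$.
\item[\rm (b)] If $AX^L\leq2A$ for some $L\geq1$, then $2^j\leq2^{m+1}L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g\in x^{2^j}H$ be a fixed point. In $S/Z$, for any $a\in A$,
$$
0=[g,{}_nxa]=\bigl(a(1-x^{2^j})+[g,x]\bigr)X^{n-1}.
$$
Subtract the same equation with $a=0$.

(b) Choose a power $r$ of $2$ with $L<r\leq2L$. Since $1+x+\dots+x^{r-1}\equiv X^{r-1}\pmod 2$, there is $h\in H$ with $b_r\in h^2Z$. Then $y=x^rh$ satisfies $[y,\f]\in Z$. By Lemmas~\ref{l-iter} and~\ref{l-hyper}, the coset $y^{2^m}Z\subseteq x^{2^mr}H$ contains a fixed point.
\end{proof}

Commutation in $H$ induces an alternating bi-additive map $A\times A\to Z$. Let $M=\Z[x_1^{\pm1},x_2^{\pm1}]$ and $\theta=x_1x_2$. Define an additive map $\omega\colon M\to Z$ by
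$$
\omega\bigl(F(x_1)E(x_2)\bigr)=[bF,bE]\qquad(F,E\in\Lambda),
$$
so that $\omega(\theta r)=\omega(r)x$ for $r\in M$. Let $\ida=\{r\in M\mid\omega(rM)=0\}$. This ideal has the following properties.
\begin{itemize}
\item[(i)] It contains $(\theta-1)^m$, by Lemma~\ref{l-hyper}.
\item[(ii)] If $bF=0$, then it contains $F(x_1)$ and $F(x_2)$.
\item[(iii)] If $2bF=0$, then it contains $(\theta-1)F(x_1)$. Indeed, in this case $\omega(F(x_1)M)\leq\Omega$, and $x$ centralizes $\Omega$.
\end{itemize}
We say that $F\in\Lambda$ is \emph{balanced} if it is symmetric and $F(x_1)-F(x_2)\in\ida$. Put $K=m+2$. The next lemma is where new fixed points are found.

\begin{lemma}\label{l-key}
If $F$ is balanced and $2bF=0$, then $bFY^K=0$.
\end{lemma}

\begin{proof}
Let $U=\{u\in H\mid u^2\in Z\}$. The map $\delta(u)=[u,\f]$ is a homomorphism from $U$ to $Z$. For $u\in U$, the commutator $[u,b_{-1}]$ lies in $\Omega$ and is centralized by $x$ and $\f$. Hence
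$$
\delta(u^x)=[u,\f_{-1}]^x=[u,b_{-1}\f]^x=\delta(u)x+[u,b_{-1}],
$$
and so $\delta([u,x])=\delta(u)X+[u,b_{-1}]$. Put $u_r=[u,{}_rx]$. Since $\Omega X=0$, induction gives $\delta(u_{r+1})=\delta(u)X^{r+1}+[u_r,b_{-1}]$. In particular,
\begin{equation}\label{e-delta}
\delta(u_{2m+1})=[u_{2m},b_{-1}].
\end{equation}

Choose $u\in U$ with image $bFx^{-m-1}(x+x^{-1})$ in $A$, and put $F_1=FY^m$. The image of $u_{2m}$ is $bF_1x^{-1}(x+x^{-1})$, signs being irrelevant as $2bF=0$. The right-hand side of \eqref{e-delta} lies in $\Omega$ and is unchanged by the action of $x$. It is therefore equal to
$$
[bF_1x,b]+[bF_1x^{-1},b].
$$
By (iii), the symmetry of $Y$, and the fact that $F$ is balanced, we have
$$
F(x_1)Y(x_1)^mx_1^{-1}\equiv F(x_1)Y(x_2)^mx_2\equiv F(x_2)Y(x_2)^mx_2\pmod\ida .
$$
Hence $[bF_1x^{-1},b]=[b,bF_1x]=-[bF_1x,b]$, and $\delta(u_{2m+1})=0$.

Thus $u_{2m+1}\in C\cap H\leq Z$, that is, $bF(x+x^{-1})X^{2m+1}=0$. Since $x+x^{-1}\equiv x^{-1}X^2\pmod2$, we obtain $bFX^{2m+3}=0$.
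\end{proof}

We need two sources of balanced polynomials.

\begin{lemma}\label{l-bal}
Let $W,E\in\Lambda$ be symmetric and let $s,l\geq0$.
\begin{itemize}
\item[\rm (a)] If $2^{s+1}bW^l=0$, then $2^sW^{l+m}$ is balanced.
\item[\rm (b)] If $s\geq jm$, then $2^sY^{n+2m}E$ is balanced.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varepsilon=\theta-1$. Since $x_2\equiv x_1^{-1}\pmod\varepsilon$, we have $W(x_2)\equiv W(x_1)$ and $E(x_2)\equiv E(x_1)$ modulo $\varepsilon$. By the binomial formula, the difference of the values of $W^{l+m}E$ at $x_1$ and $x_2$ lies in the ideal generated by $\varepsilon W(x_1)^l$ and $\varepsilon^m$. In view of (i),
\begin{equation}\label{e-bal}
2^s\varepsilon W(x_1)^l\in\ida\quad\Longrightarrow\quad 2^sW^{l+m}E\text{ is balanced.}
\end{equation}
Together with (iii), this proves (a).

For (b), put $r=2^j$. By Lemma~\ref{l-j}(a) and (ii), the ideal $\ida$ contains $(x_1^r-1)(x_1-1)^n$ and $(x_2^r-1)(x_2-1)^n$. The element $(x_1-1)^{n+m}$ lies in the ideal generated by $(x_2-1)^n$ and $\varepsilon^m$. Therefore
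$$
(\theta^r-1)(x_1-1)^{n+m}=\bigl((x_1^r-1)x_2^r+(x_2^r-1)\bigr)(x_1-1)^{n+m}\in\ida .
$$
We have $\theta^r-1=r\varepsilon+\varepsilon^2h$ for some $h\in M$. So on the multiples of $(x_1-1)^{n+m}$ in $M/\ida$, multiplication by $r\varepsilon$ agrees with multiplication by $-\varepsilon^2h$. Iterating and using (i), we obtain $r^m\varepsilon(x_1-1)^{n+m}\in\ida$. Now apply \eqref{e-bal} with $W=Y$ and $l=n+m$.
\end{proof}

Choose a bounded integer $c_0\geq0$ such that
\begin{equation}\label{e-c}
K(\log_2r-c_0)\leq\lfloor r/2\rfloor\qquad\text{for all integers }r\geq1 .
\end{equation}
We may assume that $j\geq c_0+2$. Put
$$
i=\Bigl\lfloor\frac{j+c_0}{2}\Bigr\rfloor+1,\qquad W=2-x^{2^i}-x^{-2^i}=-x^{-2^i}(x^{2^i}-1)^2 .
$$
Then $i\leq j$ and $2i>j+c_0$, and $W$ is symmetric and divisible by $Y$.

\begin{lemma}\label{l-exp}
The submodule $B=bY^{n+2m}W\Lambda$ is annihilated by $2^{(m+1)j}$.
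\end{lemma}

\begin{proof}
By Lemma~\ref{l-j}(a), the module $B$ is annihilated by $(x^{2^j}-1)/(x^{2^i}-1)$, which is congruent to $2^{j-i}$ modulo $x^{2^i}-1$. Hence
\begin{equation}\label{e-div}
2^{j-i}B\leq B(x^{2^i}-1).
\end{equation}
As $x$ is unipotent on $B$, some power of $2$ annihilates $B$. Let $2^e$ be the least one, and suppose that $e>(m+1)j$.

By Lemmas~\ref{l-key} and~\ref{l-bal}(b) and downward induction on $s$,
\begin{equation}\label{e-stair}
2^sBY^{K(e-s)}=0\qquad\text{for }jm\leq s\leq e .
\end{equation}
Consider the expansion
$$
2^{e-i+c_0}(x^{2^i}-1)=\sum_{r=1}^{2^i}2^{e-i+c_0}\binom{2^i}{r}X^r .
$$
If $2^v$ is the highest power of $2$ dividing $r$, then the $r$-th term is an odd multiple of $2^sX^r$, where $s=e+c_0-v\geq e-i\geq jm$. If $s\geq e$, this term annihilates $B$. If $s<e$, then $K(e-s)\leq\lfloor r/2\rfloor$ by \eqref{e-c}, and the term annihilates $B$ by \eqref{e-stair}. So $2^{e-i+c_0}B(x^{2^i}-1)=0$. By \eqref{e-div} it follows that $2^{e+c_0+j-2i}B=0$. Since $2i>j+c_0$, this contradicts the choice of $e$.
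\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-power}]
By Lemma~\ref{l-reduce} it suffices to bound $j$. Lemma~\ref{l-exp} gives
$$
2^{(m+1)j}\,bW^{n+2m+1}=0 .
$$
By Lemmas~\ref{l-key} and~\ref{l-bal}(a), an equation $2^{s+1}bW^l=0$ implies $2^sbW^{l+m+K}=0$. After $(m+1)j$ such steps we obtain $bW^l=0$ for
$$
l=n+2m+1+(m+1)(m+K)j .
$$
Modulo $2$, the polynomial $W$ is a unit multiple of $X^{2^{i+1}}$. Hence $AX^{2^{i+1}l}\leq2A$, and Lemma~\ref{l-j}(b) yields
$$
2^j\leq2^{m+i+2}\,l\leq2^{m+3+c_0/2}\cdot2^{j/2}\,l .
$$
Since $l$ is a linear function of $j$ with bounded coefficients, $j$ is bounded.
\end{proof}

We now return to arbitrary locally nilpotent groups.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $k$ be given by Proposition~\ref{p-power}. Any finite subset of $G^{2^k}$ lies in $G_1^{2^k}$ for some finitely generated $\f$-invariant subgroup $G_1$, and $G_1$ inherits the hypotheses. So for the first assertion we may assume that $G$ is finitely generated and nilpotent. Then $G^{2^k}\leq CN$ by Proposition~\ref{p-power}, and it suffices to show that $CN$ is $t$-Engel for a bounded $t$.

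Let $g=c_1w_1$ and $h=c_2w_2$, where $c_1,c_2\in C$ and $w_1,w_2\in N$. By Lemma~\ref{l-class}, the subgroup $D=\langle c_1,c_2,w_1,w_2\rangle\cap N$ has class at most a bounded number $\kappa$. Since $[c_1,{}_nc_2]=1$, we have $[g,{}_nh]\in D$. On each factor $\g_r(D)/\g_{r+1}(D)$ the element $h$ acts in the same way as $c_2$, which is left $(n+1)$-Engel. Therefore $[g,{}_th]=1$ for $t=n+(n+1)\kappa$.

The second assertion follows by applying Theorem~\ref{t-bm} to $G^{2^k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-main}]
(a) The group $G/G^e$ is a finite $d$-generator nilpotent group of exponent dividing $e$. Its order is bounded in terms of $d$ and $e$ by Zelmanov's solution of the restricted Burnside problem \cite{ze1,ze2}.

(b) As above, we may assume that $G$ is finitely generated. Then $G^{2^k}\leq Z_n(G)N$. By induction on $r$ we have $\g_r(Z_n(G)N)\leq Z_{n-r+1}(G)\g_r(N)$, and the right-hand side is trivial for $r=2n+2$ by Lemma~\ref{l-class}.
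\end{proof}

\end{document}
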